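\documentclass[headsepline=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\QJac}{\mathsf{QJac}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A parity argument for the Kaneko--Zagier equation for Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ittersum, Oberdieck and Pixton solved a Kaneko--Zagier equation for Jacobi forms by residues of powers of a theta quotient.
We give a short proof of their theorem, in which a reflection symmetry takes the place of the computer calculation.
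Similar reasoning gives a double residue formula for their functions of the second kind.
It shows that these are quasi-Jacobi forms up to an explicit constant, without holomorphic anomaly equations or polynomial interpolation.
\end{abstract}

\section{Introduction}
\subsection{K3 surfaces}
The Katz--Klemm--Vafa formula, proven for primitive classes in \cite{MPT}, expresses Hodge integrals of a K3 surface through the modular discriminant and the theta function
\[
\Theta(z)=(p^{1/2}-p^{-1/2})\prod_{k\geq1}\frac{(1-pq^k)(1-p^{-1}q^k)}{(1-q^k)^2},
\qquad p=e^z,\quad q=e^{2\pi i\tau},
\]
where $z\in\BC$ and $\tau\in\BH$.
A conjectural extension to double ramification cycles \cite{HilbK3,K3xE} involves two further families of functions, $\phi_m$ and $\phi_{m,n}$.
Van Ittersum, Oberdieck and Pixton \cite{vIOP} made this conjecture explicit by defining both families through differential equations; see \cite{HAEHilb,MCF} for later developments on the geometric side.
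The two main theorems of \cite{vIOP} establish the modular properties of these functions.
Our aim is to prove both theorems using only the first properties of elliptic functions.

\subsection{The Kaneko--Zagier equation for Jacobi forms}
Put $D_\tau=q\frac{d}{dq}$ and $F=D_\tau^2\Theta(z)/\Theta(z)$.
For $m\in\BZ$, let $\phi_m\in\BQ[p^{\pm1/2}][[q]]$ be the solution of
\begin{equation}\label{eq:KZ}
D_\tau^2\phi_m=m^2F\phi_m,\qquad \phi_m=p^{m/2}-p^{-m/2}+O(q).
\end{equation}
This is an analogue of the equation of Kaneko and Zagier \cite{KZ}.
As $F=O(q)$, it is a recursion for the coefficients of $\phi_m$.
So there is exactly one solution, and $\phi_{-m}=-\phi_m$.

\begin{thm}[{\cite[Thm.~1.2]{vIOP}}]\label{thm:first}
Let $f(x)=\Theta(x+z)/\Theta(x)$. Then
\[ \phi_m=\Res_{x=0}f(x)^m\qquad(m\geq0). \]
For each $m\in\BZ$, the series $\phi_m$ is a quasi-Jacobi form of weight $-1$ and index $|m|/2$.
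\end{thm}

With $v=D_xf/f$ and $w=D_\tau f/f$, the reason for the theorem is the identity
\begin{equation}\label{eq:exact}
(D_\tau^2-m^2F)f^m=m\,D_x\left(\frac{w^2-F}{v}\,f^m\right),
\end{equation}
whose right side has no residue.
We prove \eqref{eq:exact} by showing that its failure is measured by an elliptic function which is both odd and even under $x\mapsto-z-x$.

The only earlier proof we know is \cite[Sec.~3.1]{vIOP}.
There, Lagrange inversion reduces the theorem to a differential identity for $f$, which is equivalent to our Proposition~\ref{prop:key}.
That identity, and the idea of proving it by Liouville's theorem, are thus due to \cite{vIOP}.
Their verification uses the anomaly operators on quasi-Jacobi forms of rank two, computer expansions at $x=0$ and $x=-z$, and the evaluation of a remaining constant.
The parity argument needs just one leading Laurent coefficient, and this vanishes by the definition of $F$.
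The reflection itself occurs in a remark in \cite[Sec.~3.1]{vIOP}, where it serves to write $\phi_{-m}$ as a residue.
Obtaining a differential equation for a period from an exact form, as in \eqref{eq:exact}, is the classical Picard--Fuchs method.
For differential equations satisfied by integrals of products of powers of theta functions, see Mano \cite{Mano}.

\subsection{The equation of the second kind}
For $m,n\in\BZ$, let $\phi_{m,n}\in\BQ[p^{\pm1/2}][[q]]$ be the solution of
\begin{equation}\label{eq:second}
D_\tau\phi_{m,n}=mnF\phi_m\phi_n+(D_\tau\phi_m)(D_\tau\phi_n),\qquad \phi_{m,n}=O(q).
\end{equation}

\begin{thm}[{\cite[Thm.~1.3]{vIOP}}]\label{thm:second}
Let $m,n\in\BZ$. Then $\phi_{m,n}-|n|\delta_{m+n,0}$ is a quasi-Jacobi form of weight $0$ and index $(|m|+|n|)/2$.
\end{thm}

The difficulty lies in the case $m+n=0$.
It is treated in \cite[Sec.~4]{vIOP} by proving a holomorphic anomaly equation for $m,n>0$, through a computer calculation in three elliptic variables, and continuing it to negative $m$ by polynomiality.
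We read the result off from the following formula, which we have not seen in the literature.

\begin{thm}\label{thm:double}
For $m,n\geq1$,
\[
\phi_{m,-n}-n\delta_{m,n}=\Res_{y=0}\Res_{x=0}\,f(x)^mf(y)^n\,(\log\Theta)''(x+y+z).
\]
\end{thm}

After the reflection $y\mapsto-z-y$, the last factor is, up to sign, the Bergman kernel of the elliptic curve.
The right side is therefore a genus one analogue of a Grunsky coefficient.
Our computation of its $\tau$-derivative is modelled on Rauch's variational formula \cite{Rauch}, in the form for the Bergman kernel given in \cite[Sec.~3.1]{KK}, but it uses no result from that theory.

\section{Preliminaries}
\subsection{Theta functions}
The function $\Theta$ is odd and entire, and its zeros are simple and form the lattice $\Lambda=2\pi i(\BZ+\tau\BZ)$.
It satisfies
\[ \Theta(x+2\pi i)=-\Theta(x),\qquad \Theta(x+2\pi i\tau)=-q^{-1/2}e^{-x}\Theta(x), \]
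and has the classical Taylor expansion
\begin{equation}\label{eq:taylor}
\Theta(x)=x\exp\Big(-2\sum_{k\geq2\text{ even}}G_k\frac{x^k}{k!}\Big),
\qquad G_k=-\frac{B_k}{2k}+\sum_{n\geq1}\sum_{d|n}d^{k-1}q^n.
\end{equation}

We assume throughout that $z\notin\Lambda$; identities between quasi-Jacobi forms extend to all $z$ by continuity.
A prime denotes $D_x=\frac{d}{dx}$, and a dot denotes $D_\tau=\frac{1}{2\pi i}\frac{d}{d\tau}$ with the other variables fixed.
The quotient $f$ satisfies
\[ f(x+2\pi i)=f(x),\qquad f(x+2\pi i\tau)=p^{-1}f(x),\qquad f(-z-x)=1/f(x). \]
We differentiate these relations logarithmically, noting that $D_\tau(2\pi i\tau)=1$.
It follows that $v=f'/f$ and $w=\dot f/f$ have period $2\pi i$, and that
\begin{alignat}{2}
v(x+2\pi i\tau)&=v(x),&\qquad w(x+2\pi i\tau)&=w(x)-v(x),\label{eq:shift}\\
v(-z-x)&=v(x),& w(-z-x)&=-w(x).\label{eq:reflect}
\end{alignat}
The functions $v$, $w$ and their derivatives are holomorphic on $X=\BC\setminus(\Lambda\cup(\Lambda-z))$, and $\dot v=w'$.
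Near $x=0$ we have $f=x^{-1}(\Theta(z)+O(x))$.
Hence $w$ and $\dot w$ are holomorphic at $x=0$, and
\begin{equation}\label{eq:local}
v=-\frac1x+O(1),\qquad \dot w+w^2=\frac{\ddot f}{f}=F+O(x).
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $h$ be elliptic for $\Lambda$ and holomorphic on $X$, with at most simple poles at $0$ and $-z$.
Then $h=av+b$ with $a,b$ independent of $x$. In particular, $h(-z-x)=h(x)$.
\end{lemma}
\begin{proof}
Subtract a multiple of $v$ to remove the pole at $0$.
The difference is an elliptic function with at most one simple pole modulo $\Lambda$, so it is constant.
\end{proof}

\subsection{Quasi-Jacobi forms}\label{subsec:qjac}
Let $\QJac_{k,m}$ be the space of quasi-Jacobi forms of weight $k$ and index $m\in\frac12\BZ$.
Its elements are the constant terms of almost holomorphic weak Jacobi forms, viewed as polynomials in $\nu=1/(8\pi\Im\tau)$ and $\alpha=\Im(z/2\pi i)/\Im\tau$.
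The character in index $m$ is that of $\Theta^{2m}$.
We need only the following standard facts \cite[Sec.~1]{OPix}.
The spaces $\QJac_{k,m}$ form a bigraded algebra, with $\Theta\in\QJac_{-1,1/2}$ and $G_k\in\QJac_{k,0}$.
The operators $D_z$ and $D_\tau$ act on this algebra, preserve the index, and raise the weight by $1$ and $2$ respectively.\footnote{On the almost holomorphic forms they are induced by the raising operators $D_z+2m\alpha$ and $D_\tau-2k\nu+\alpha D_z+m\alpha^2$, so the character plays no role.}

Call a power series \emph{balanced} if its coefficients in total degree $j$ lie in $\QJac_{0,j/2}$ for every $j$.
Balanced series form a ring.
If a balanced series has constant term $1$, its reciprocal and its logarithm are balanced too.
Write $\theta=\Theta(z)$. By Taylor's formula and \eqref{eq:taylor}, the series
\[
N(t)=\frac{\Theta(z+\theta t)}{\theta}=1+\sum_{j\geq1}\theta^{j-1}(D_z^j\theta)\frac{t^j}{j!},
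\qquad
\frac{\Theta(\theta t)}{\theta t}=\exp\Big(-2\sum_{k\geq 2\text{ even}}G_k\theta^k\frac{t^k}{k!}\Big)
\]
are balanced. Hence so is their quotient
\[ U(t)=t\,f(\theta t). \]
All coefficients of these series are polynomials over $\BQ$ in the $D_z^j\theta$ and the $G_k$.
In particular they lie in $\BQ[p^{\pm1/2}][[q]]$, and their values at $q=0$ are found by replacing $\Theta(x)$ with $2\sinh(x/2)$.

\section{The differential equation}
In this section we prove the identity behind \eqref{eq:exact} and then take residues.

\subsection{The parity argument}
\begin{prop}\label{prop:key}
We have $\displaystyle \dot w=\Big(\frac{w^2-F}{v}\Big)'$.
\end{prop}
\begin{proof}
Multiplying the difference of the two sides by $v^2$ gives
\[ E=v^2\dot w-2vww'+(w^2-F)v', \]
which is holomorphic on $X$ and has period $2\pi i$.

\emph{$E$ is elliptic.}
Applying $D_\tau$ to the second relation in \eqref{eq:shift} gives $(\dot w+w')(x+2\pi i\tau)=(\dot w-w')(x)$.
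So the shift by $2\pi i\tau$ adds $v'-2w'$ to $\dot w$.
By \eqref{eq:shift} it adds $v-2w$ to $(w^2-F)/v$.
Thus both sides of the proposition change by the same amount.

\emph{$E$ is odd under $x\mapsto-z-x$.}
Indeed, by \eqref{eq:reflect} the functions $v,w'$ are even and $w,\dot w,v'$ are odd.

\emph{$E$ has at most simple poles.}
At $x=0$ both $v^2$ and $v'$ are $x^{-2}+O(x^{-1})$, so \eqref{eq:local} gives
\[ E=\frac{\dot w+w^2-F}{x^2}+O(x^{-1})=O(x^{-1}). \]
As $E$ is odd, its pole at $-z$ is at most simple as well.

Lemma~\ref{lem:liouville} now shows that $E$ is even. Hence $E=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}
Since $\phi_0=0$ and $\phi_{-m}=-\phi_m$, we may assume $m\geq1$.
Let $R_m=\Res_{x=0}f^m$. The substitution $x=\theta t$ gives
\[ R_m=\theta\cdot\Coeff_{t^{m-1}}U(t)^m\in\QJac_{-1,m/2}. \]
It remains to show that $R_m$ satisfies \eqref{eq:KZ}.
By Proposition~\ref{prop:key} and $(f^m)'=mvf^m$,
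\[
(D_\tau^2-m^2F)f^m=\big(m\dot w+m^2(w^2-F)\big)f^m=m\Big(\frac{w^2-F}{v}\,f^m\Big)'.
\]
Taking the residue at $x=0$ gives $D_\tau^2R_m=m^2FR_m$.
At $q=0$ we have, with $\sigma=e^x$,
\[ f^m\,dx=\Big(\frac{p^{1/2}\sigma-p^{-1/2}}{\sigma-1}\Big)^m\frac{d\sigma}{\sigma}. \]
This form has residue $p^{-m/2}$ at $\sigma=0$ and $-p^{m/2}$ at $\sigma=\infty$.
Its residue at $\sigma=1$ is therefore $p^{m/2}-p^{-m/2}$, and we conclude that $R_m=\phi_m$. \qed

\section{The differential equation of the second kind}
In this section we prove Theorem~\ref{thm:double} and deduce Theorem~\ref{thm:second}.
Fix $m,n\geq1$. For $h\in\BC[[x,y]][x^{-1},y^{-1}]$ we write
\[ \langle h\rangle=\Res_{y=0}\Res_{x=0}\,h(x,y)f(x)^mf(y)^n. \]
With subscripts for partial derivatives, integration by parts reads
\begin{equation}\label{eq:parts}
\langle h_x\rangle=-m\langle v(x)h\rangle,\qquad \langle h_y\rangle=-n\langle v(y)h\rangle.
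\end{equation}
The right side of Theorem~\ref{thm:double} is $\langle L_{xy}\rangle$, where
\[ L(x,y)=\log\frac{\Theta(x+y+z)\,\Theta(z)}{\Theta(x+z)\,\Theta(y+z)}. \]
Near the origin we use the branch with $L(0,0)=0$.
The derivatives of $L$ are single-valued meromorphic functions on $\BC^2$.

\subsection{A vanishing result}
The following function appears when $\langle L_{xy}\rangle$ is differentiated with respect to $\tau$:
\[ H(x,y)=v(x)v(y)\dot L-w(x)v(y)L_x-v(x)w(y)L_y+w(x)w(y)-F. \]

\begin{prop}\label{prop:H}
We have $\langle H\rangle=0$.
\end{prop}
\begin{proof}
We first check that Lemma~\ref{lem:liouville} applies to $H(\,\cdot\,,y)$ for every $y\in X$.
Clearly $H$ has period $2\pi i$ in $x$.
The shift $x\mapsto x+2\pi i\tau$ multiplies $e^L$ by $e^{-y}$, so it sends
\[ (L_x,\ L_y,\ \dot L)\longmapsto(L_x,\ L_y-1,\ \dot L-L_x). \]
Together with \eqref{eq:shift}, this shows that the changes in the first two terms of $H$ cancel, as do those in the next two.
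Hence $H$ is elliptic in $x$.

Near a point of $X\times X$ on the line $x+y+z=0$, the function $L$ is $\log(x+y+z)$ plus a holomorphic function.
So $H$ has at most a simple pole along this line, with residue $-w(x)v(y)-v(x)w(y)$.
This residue vanishes by \eqref{eq:reflect}.
By periodicity, $H$ is holomorphic on all of $X\times X$.
At $x=0$ and $x=-z$, with $y\in X$ fixed, only the factors $v(x)$ and $L_x$ can be singular.
Their poles are simple and they occur in different terms of $H$.
Thus the lemma applies.

Choose a zero $x_0\in X$ of the non-constant elliptic function $v$.
Since $vf^m$ is a derivative, Theorem~\ref{thm:first} shows that any function $h=av+b$ satisfies $\Res_{x=0}hf^m=h(x_0)\phi_m$.
As $H$ is symmetric, we can use this first in $x$ and then in $y$, and obtain
\[ \langle H\rangle=H(x_0,x_0)\,\phi_m\phi_n. \]

We evaluate $H(x_0,x_0)$ as the limit of $H(x,x)$.
The first three terms contain the factor $v(x)$ and tend to zero.
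This is clear if $2x_0+z\notin\Lambda$.
If $2x_0+z\in\Lambda$, then $v$ is even about $x_0$ by \eqref{eq:reflect}, so it has a double zero there, while $\dot L,L_x,L_y$ have at most simple poles on the diagonal.
Hence $H(x_0,x_0)=w(x_0)^2-F$.
Finally, $(w^2-F)/v$ has no pole at $x_0$, because by Proposition~\ref{prop:key} its derivative has none.
So $w(x_0)^2=F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}
We compare the $\tau$-derivatives and the constant terms of the two sides.
By \eqref{eq:parts}, Proposition~\ref{prop:H} and the relation $D_\tau\phi_m=m\Res_{x=0}wf^m$,
\begin{align*}
D_\tau\langle L_{xy}\rangle
&=\big\langle \dot L_{xy}+m\,w(x)L_{xy}+n\,w(y)L_{xy}\big\rangle\\
&=mn\big\langle v(x)v(y)\dot L-w(x)v(y)L_x-v(x)w(y)L_y\big\rangle\\
&=mn\big\langle F-w(x)w(y)\big\rangle\\
&=mnF\phi_m\phi_n-(D_\tau\phi_m)(D_\tau\phi_n).
\end{align*}
This equals $D_\tau\phi_{m,-n}$ by \eqref{eq:second}.

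At $q=0$ we have $\Theta(x)=2\sinh(x/2)$, and the addition formulas give
\[ \Theta(x+y+z)\Theta(z)=\Theta(x+z)\Theta(y+z)-\Theta(x)\Theta(y). \]
Hence at $q=0$
\[ L=\log\Big(1-\frac{1}{f(x)f(y)}\Big)=-\sum_{k\geq1}\frac1k f(x)^{-k}f(y)^{-k}. \]
Since $\Res_{x=0}vf^j=-\delta_{j,0}$ for all $j\in\BZ$, the constant term of $\langle L_{xy}\rangle=mn\langle v(x)v(y)L\rangle$ is $-n\delta_{m,n}$.
This is also the constant term of $\phi_{m,-n}-n\delta_{m,n}$. \qed

\subsection{Proof of Theorem~\ref{thm:second}}
By \eqref{eq:second} we have $\phi_{m,n}=\phi_{n,m}=\phi_{-m,-n}$ and $\phi_{m,0}=0$ for all integers $m,n$.
So it suffices to treat $\phi_{m,-n}$ and $\phi_{m,n}$ for $m,n\geq1$.

Substituting $x=\theta s$ and $y=\theta t$ in Theorem~\ref{thm:double} gives
\[
\phi_{m,-n}-n\delta_{m,n}
=\Coeff_{s^mt^n}\Big(U(s)^m\,U(t)^n\cdot st\,\frac{\partial^2}{\partial s\,\partial t}\log N(s+t)\Big).
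\]
The operator $st\,\partial_s\partial_t$ multiplies each monomial by an integer.
So the series in parentheses is balanced by Section~\ref{subsec:qjac}, and this coefficient lies in $\QJac_{0,(m+n)/2}$.

For $\phi_{m,n}$ we follow \cite[Prop.~4.1]{vIOP} and note that
\[ (m+n)\phi_{m,n}=m\,\phi_mD_\tau\phi_n+n\,\phi_nD_\tau\phi_m. \]
Indeed, both sides vanish at $q=0$, and they have the same $\tau$-derivative by \eqref{eq:KZ} and \eqref{eq:second}.
The right side lies in $\QJac_{0,(m+n)/2}$ by Theorem~\ref{thm:first}. \qed

\end{document}
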